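\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The Mostowski number of a semialgebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the number of terms needed in Mostowski's separation theorem. Two disjoint closed semialgebraic subsets of $\rr^N$, one of which has dimension at most $n$ at infinity, are separated by a polynomial in the coordinates and in $n-1$ square roots of positive polynomials, and hence by a sum of $2^{n-1}$ terms $P\sqrt Q$. Moreover, every closed semialgebraic set of dimension $n\ge1$ at infinity contains a pair of sets for which no shorter sum will do. In particular, the Mostowski number of $\rr^n$ equals $2^{n-1}$.
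\end{abstract}

\subjclass[2020]{14P10, 14P20, 14M25.}
\keywords{Semialgebraic set, Nash function, separation theorem, Mostowski number, {\L}ojasiewicz inequality, logarithmic limit set.}

\maketitle

\section*{Introduction}

Separation theorems lie at the base of the global theory of Nash functions (see \cite{Mo}, \cite{Ef} and the survey \cite{CRS}), and they are closely tied to the quantitative theory of semialgebraic sets (see \cite{ABR}, \cite{Br2}). We say that a function $f$ \emph{separates} $A$ from $B$ if $f>0$ on $A$ and $f<0$ on $B$. Disjoint compact sets are separated by a polynomial, by the Weierstrass theorem. For closed semialgebraic sets this fails already in the plane. T.~Mostowski \cite{Mo} (see also \cite[Section 2.7]{BCR}) proved that disjoint closed semialgebraic sets $A,B\subset\rr^N$ are always separated by a function
\begin{equation}\label{M}\tag{M}
f=P_1\sqrt{Q_1}+\cdots+P_m\sqrt{Q_m},
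\end{equation}
where $P_i$, $Q_i$ are polynomials and the $Q_i$ are positive. In his construction $m$ depends on the description of $A$ and $B$. The \emph{Mostowski number} $m(X)$ of a closed semialgebraic set $X\subset\rr^N$ is the least $m\ge1$ such that any two disjoint closed semialgebraic subsets of $X$ are separated by a function \eqref{M} with $Q_i>0$ on $X$.

G.~Stengle \cite{St} showed that this number is unbounded:
\begin{equation}\label{St}\tag{St}
m(\rr^n)\ge M+2\quad\hbox{for}\quad n=2^M+1.
\end{equation}
L.~Br\"ocker (see \cite{Br1}, \cite{Br2}, \cite{ABR}) studied separation by means of spaces of orderings, and obtained for algebraic sets $X$ of dimension $n$ an estimate
\begin{equation}\label{B}\tag{B}
m(X)\le c(n)
\end{equation}
depending on $n$ only. To the best of our knowledge, the lower bounds obtained by this method are linear in $n$, the upper bounds depend on doubly exponential estimates for the number of basic sets in a description of a semialgebraic set, and the exact value was known only for $n\le2$. F.~Acquistapace, C.~Andradas and F.~Broglia \cite{AAB} gave a geometric criterion, and a decision procedure, for the separation of a given pair by a polynomial.

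In this article we compute $m(X)$ for every closed semialgebraic set $X$. If $X$ is unbounded and $n$ is its dimension at infinity, then
$$
m(X)=2^{n-1}.
$$
More precisely, we prove that $n-1$ square roots generate a ring which contains a separating function (Theorem \ref{upper} in Section \ref{secupper}). We also construct in $X$ a pair of sets which cannot be separated by fewer than $2^{n-1}$ terms, even if the $Q_i$ are allowed to have zeros (Theorem \ref{lower} in Section \ref{seclower}). So the optimal number of square roots is determined as well (Corollary \ref{value}). We work over the field of real numbers and give no estimates of degrees.

For the upper bound we first obtain a separating system with arbitrarily many radicands. We reduce their number to $n$ in Section \ref{secreduction}, using G.~M.~Bergman's description of logarithmic limit sets \cite{Be} and unimodular subdivisions of fans. One more root is saved in Section \ref{secproofupper}, because only the sign of $f$ matters. The lower bound starts from the classical obstruction to polynomial separation, in which the two sets lie on opposite sides of a wall in one place and do not in another (cf.\ \cite{AAB}), and from the use of orthants at infinity, as in the theory of fans of orderings \cite{ABR}. We let all characters of the group of signs occur along one interval and count leading exponents. Both proofs use the {\L}ojasiewicz inequality at infinity.

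\section{Separation with $n-1$ square roots}\label{secupper}

Throughout, $\nn=\{0,1,2,\ldots\}$ and $r(x)=1+|x|^2$. The \emph{dimension at infinity} of a semialgebraic set $X\subset\rr^N$ is
$$
\dim_\infty X=\min_{R>0}\ \dim\{x\in X:|x|\ge R\},
$$
where $\dim\emptyset=-1$. Thus $\dim_\infty X\le\dim X$, and $\dim_\infty X\ge1$ exactly when $X$ is unbounded.

\begin{theorem}\label{upper}
Let $A,B\subset\rr^N$ be disjoint closed semialgebraic sets, let $n\ge1$, and assume that $\min\{\dim_\infty A,\dim_\infty B\}\le n$. Then there are polynomials $Q_1,\ldots,Q_{n-1}$, each equal to $1$ plus a sum of squares of polynomials, and polynomials $P_S$, such that the function
\begin{equation}\label{form}
f=\sum_{S\subset\{1,\ldots,n-1\}}P_S\prod_{i\in S}\sqrt{Q_i}
\end{equation}
separates $A$ from $B$.
\end{theorem}

The proof is given in Section \ref{secproofupper}. We will use the {\L}ojasiewicz inequality at infinity in the following form, which is \cite[Proposition 2.6.2]{BCR} applied to $1/g$. If $g$ is a continuous semialgebraic function without zeros on a closed semialgebraic set $Y\subset\rr^N$, then there are $c>0$ and $p\in\nn$ such that
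\begin{equation}\label{L}\tag{\L}
|g(x)|\ge c\,r(x)^{-p}\quad\hbox{for}\quad x\in Y.
\end{equation}

Theorem \ref{upper} also shows that, off a hypersurface, one inequality describes any semialgebraic set.

\begin{cor}\label{generic}
For every semialgebraic set $Y\subset\rr^n$ there are a nonzero polynomial $h$ and a function $f$ of the form \eqref{form}, with nonnegative polynomials $Q_1,\ldots,Q_{n-1}$, such that
$$
\{x\in Y:h(x)\ne0\}=\{x\in\rr^n:h(x)\ne0,\ f(x)>0\}.
$$
\end{cor}

Indeed, let $h$ be the product of the nonzero polynomials in a description of $Y$, and let $V=\{(x,y)\in\rr^{n+1}:yh(x)=1\}$. The parts of $V$ lying over $Y$ and over $\rr^n\setminus Y$ are disjoint closed semialgebraic sets of dimension at most $n$. Separate them by Theorem \ref{upper}, substitute $y=1/h$, and clear the denominators by even powers of $h$.

\section{The lower bound and the Mostowski number}\label{seclower}

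Our second result says that Theorem \ref{upper} cannot be improved on any closed semialgebraic set.

\begin{theorem}\label{lower}
Let $X\subset\rr^N$ be a closed semialgebraic set with $\dim_\infty X=n\ge1$. There are disjoint closed semialgebraic sets $A,B\subset X$ with the following property. If a function \eqref{M}, where $P_i$, $Q_i$ are polynomials and $Q_i\ge0$ on $A\cup B$, separates $A$ from $B$, then $m\ge2^{n-1}$.
\end{theorem}

We prove this in Section \ref{secprooflower}. For $X=\rr^n$, $n\ge2$, the sets are explicit. Choose pairwise disjoint compact intervals $I_\gamma\subset\rr$ of positive length, indexed by $\gamma\in\{0,1\}^{n-1}$, and put
\begin{equation}\label{example}
\begin{split}
A&=\bigcup_\gamma\,\{(z,x)\in I_\gamma\times\rr^{n-1}:|x_1|,\ldots,|x_{n-1}|\ge1,\ x^\gamma>0\},\\
B&=\bigcup_\gamma\,\{(z,x)\in I_\gamma\times\rr^{n-1}:|x_1|,\ldots,|x_{n-1}|\ge1,\ x^\gamma<0\}.
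\end{split}
\end{equation}

Denote by $\ell(X)$ the least $\ell\ge0$ such that any two disjoint closed semialgebraic subsets of $X$ are separated by an element of a ring $\rr[x][\sqrt{Q_1},\ldots,\sqrt{Q_\ell}]$, where the $Q_i$ are polynomials positive on $X$.

\begin{cor}\label{value}
Let $X\subset\rr^N$ be a closed semialgebraic set. If $X$ is bounded, then $m(X)=1$ and $\ell(X)=0$. If $X$ is unbounded and $n=\dim_\infty X$, then
$$
m(X)=2^{n-1}\quad\hbox{and}\quad\ell(X)=n-1.
$$
In particular, $m(\rr^n)=2^{n-1}$, and this is the best constant $c(n)$ in \eqref{B}.
\end{cor}

Indeed, the bounded case is the Weierstrass theorem. In the unbounded case Theorem \ref{upper} gives $\ell(X)\le n-1$, and Theorem \ref{lower} gives $m(X)\ge2^{n-1}$. Since every element of $\rr[x][\sqrt{Q_1},\ldots,\sqrt{Q_\ell}]$ is a sum \eqref{M} of $2^\ell$ terms, we also have $m(X)\le2^{\ell(X)}$.

The same argument shows that the answer does not change if the $Q_i$ are required to be $1$ plus a sum of squares, or are only required to be nonnegative on $X$.

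\section{Reduction of the number of radicands to the dimension}\label{secreduction}

For functions $g$ and $h\ge0$ on a set we write $g\lesssim h$ if $g\le Ch$ there for some constant $C>0$. We write $g=O(h)$ if $|g|\lesssim h$, and $g\asymp h$ if $g\lesssim h$ and $h\lesssim g$.

Let $\theta\gtrsim1$ be a function on a set $W$. We call $g:W\to\rr$ \emph{almost discrete} (with respect to $\theta$) if there are a nonempty finite set $Y\subset\rr$ and $\eta>0$ such that
$$
\dist(g(x),Y)\lesssim\theta(x)^{-\eta}\quad\hbox{for}\quad x\in W.
$$
Such functions are bounded and form a ring. If the values of $g$ lie in a compact interval, then $Y$ can be taken in this interval. So $\varphi\circ g$ is almost discrete for every Lipschitz function $\varphi$ on the interval. In particular, this applies to $1/g$ when $g\asymp1$. Finally,
\begin{equation}\label{criterion}
\begin{split}
&\hbox{if $g$ is bounded and $F(g)=O(1/\theta)$ for a nonzero $F\in\rr[y]$,}\\
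&\hbox{then $g$ is almost discrete.}
\end{split}
\end{equation}
If $\deg F>0$, take for $Y$ the set of real parts of the complex roots of $F$, and $\eta=1/\deg F$. If $F$ is constant, then $\theta$ is bounded and every bounded function is almost discrete.

Let $q_1,\ldots,q_k$ be polynomials with $q_j\ge1$ on $\rr^N$. Denote by $\cP$ the set of functions $U(q_1,\ldots,q_k)/U'(q_1,\ldots,q_k)$, where $U$, $U'$ are nonzero polynomials with coefficients in $\nn$. These functions are positive on $\rr^N$, and $\cP$ is closed under sums, products and quotients.

\begin{proposition}\label{reduction}
Let $V\subset\rr^N$ be a nonempty algebraic set with $\dim V\le n$, where $1\le n\le k$. There are $T_1,\ldots,T_n\in\cP$, a finite covering $V=\bigcup_{\tau\in\cT}V_\tau$ and functions $\theta_\tau\in\cP$ such that for every $\tau\in\cT$:

{\rm(i)} On $V_\tau$ we have $T_1,\ldots,T_n\gtrsim1$ and $\theta_\tau\asymp\min_iT_i$. On $V\setminus V_\tau$ the function $\theta_\tau$ is bounded.

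{\rm(ii)} For each $j$ there is $a=a_\tau(j)\in\nn^n$ such that the function $q_j/T^a$, where $T^a=T_1^{a_1}\cdots T_n^{a_n}$, is $\asymp1$ on $V_\tau$ and almost discrete there with respect to $\theta_\tau$.
\end{proposition}

We will need the following standard facts on a complete rational fan $\Sigma$ in $\rr^k$. The fan is \emph{unimodular} if each cone is generated by a part of a basis of $\zz^k$. It is \emph{projective} if there is a convex function $\omega$ on $\rr^k$ which is given by an integral linear form on each cone, with different forms on different $k$-dimensional cones. A finite sequence of star subdivisions makes any such fan unimodular, and star subdivisions preserve projectivity (see \cite[Sections 6.1 and 11.1]{CLS}). The barycentric subdivision of a unimodular fan $\Sigma'$ is obtained by star subdivisions and is unimodular. It has one ray for each nonzero cone of $\Sigma'$, spanned by the sum of the primitive generators of that cone, and its cones correspond to chains of nonzero cones of $\Sigma'$.

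\medskip
{\bf Proof of Proposition \ref{reduction}.} Put $\lambda(x)=(\log q_1(x),\ldots,\log q_k(x))$. We regard $\alpha\in\zz^k$ as a linear form on $\rr^k$, so that $q^\alpha=e^{\alpha(\lambda)}$. Any $n+1$ rational functions without poles on $V$ satisfy a nontrivial polynomial relation on $V$, since they map $V$ onto a semialgebraic set of dimension at most $n$.

\emph{Claim 1} (cf.\ \cite{Be}). The set $\lambda(V)$ lies within a bounded distance of the union of a finite family $\mathcal L$ of rational $n$-dimensional subspaces of $\rr^k$.

Start with the family $\{\rr^k\}$. Suppose that a member $\Lambda$ has dimension greater than $n$, and choose $n+1$ coordinates which are linearly independent on $\Lambda$. The corresponding $q_j$ satisfy on $V$ a relation $\sum_{\gamma\in\Gamma}c_\gamma q^\gamma=0$, where $\Gamma\ne\emptyset$ is finite and $c_\gamma\ne0$. At each $x\in V$ the two terms largest in absolute value differ by a bounded factor. So $|(\gamma-\gamma')(\lambda(x))|\le C$ for some distinct $\gamma,\gamma'\in\Gamma$, with $C$ independent of $x$. The forms $\gamma-\gamma'$ do not vanish identically on $\Lambda$. Hence we may replace $\Lambda$ by the subspaces $\Lambda\cap\ker(\gamma-\gamma')$, whose dimension is smaller by one. Repeating this step proves Claim 1.

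For each $\Lambda\in\mathcal L$ fix $n$ coordinates linearly independent on $\Lambda$, and a basis of the lattice of integral forms vanishing on $\Lambda$. For each $\beta$ in this basis fix a relation
\begin{equation}\label{relation}
\sum_{\gamma\in\Gamma}F_\gamma(q^\beta)\,q^\gamma=0\quad\hbox{on }V,
\end{equation}
where $\Gamma\ne\emptyset$ is a finite set of exponents involving only the chosen coordinates, and the $F_\gamma$ are nonzero polynomials in one variable.

Consider the following integral forms: the coordinates, all the forms $\beta$, and all differences $\gamma-\gamma'$ of distinct exponents occurring in one relation \eqref{relation}. Their kernels define a complete fan. It is projective, as is shown by the sum of the absolute values of these forms. Let $\Sigma'$ be a unimodular projective refinement, let $\Sigma$ be the barycentric subdivision of $\Sigma'$, and let $\omega$ be a function showing that $\Sigma$ is projective. Give each ray of $\Sigma$ a colour, namely the dimension of the corresponding cone of $\Sigma'$.

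Let $\cT$ be the set of $n$-dimensional cones of $\Sigma$ contained in members of $\mathcal L$. Each $\Lambda\in\mathcal L$ is a union of cones of $\Sigma'$ and has dimension $n$. So it is a union of cones from $\cT$, and each $\tau\in\cT$ has exactly one ray of each of the colours $1,\ldots,n$.

For a ray $\rho$ of $\Sigma$ let $c_\rho$ be the function which is linear on each cone, equals $1$ at the primitive generator of $\rho$, and vanishes on the other rays. Its linear pieces are integral, because $\Sigma$ is unimodular. Let $t_i$ be the sum of the $c_\rho$ over the rays of colour $i$. On $\tau\in\cT$ the functions $t_1,\ldots,t_n$ are the coordinates with respect to the primitive generators of $\tau$. So every $\alpha\in\zz^k$ equals $\sum a_it_i$ on $\tau$ for some $a\in\zz^n$, and $\alpha\ge0$ on $\tau$ if and only if $a\in\nn^n$.

Let $\phi$ be a convex function given by an integral linear form on each cone of $\Sigma$, and let $D(\phi)\subset\zz^k$ be the set of its linear pieces on the $k$-dimensional cones. Then $\phi=\max_{\alpha\in D(\phi)}\alpha$, so
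$$
[\phi]:=\sum_{\alpha\in D(\phi)}q^\alpha\in\cP\quad\hbox{satisfies}\quad[\phi]\asymp e^{\phi(\lambda)}.
$$
For a large integer $p$ all the functions $c_\rho+p\omega$ are convex. Put
$$
Z_\rho=\frac{[c_\rho+p\omega]}{[p\omega]},\qquad T_i=\prod_{\rho\ \mathrm{of\ colour}\ i}Z_\rho,\qquad\theta_\tau=\Big(\sum_{\rho\subset\tau}Z_\rho^{-1}\Big)^{-1}.
$$
By Claim 1, for each $x\in V$ we can choose $\mu(x)\in\bigcup_{\tau\in\cT}\tau$ so that $\mu-\lambda$ is bounded. Let $V_\tau=\mu^{-1}(\tau)$. Piecewise linear functions are Lipschitz, so on $V$ we have
$$
q^\alpha\asymp e^{\alpha(\mu)},\qquad T_i\asymp e^{t_i(\mu)},\qquad\theta_\tau\asymp\exp\min_{\rho\subset\tau}c_\rho(\mu).
$$
This gives (i) on $V_\tau$. If $x\notin V_\tau$, then $\mu(x)$ lies in another cone from $\cT$. That cone omits some ray $\rho$ of $\tau$, so $c_\rho(\mu(x))=0$. This completes the proof of (i).

Fix $\tau\in\cT$ and write $\theta=\theta_\tau$. From now on all functions are considered on $V_\tau$. A nonzero form which is integral and nonnegative on $\tau$ is at least $\min_it_i$ there. Hence for $\alpha\in\zz^k$,
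\begin{equation}\label{decay}
q^\alpha\lesssim1/\theta\quad\hbox{if $\alpha\le0$ on $\tau$ and $\alpha|_\tau\ne0$}.
\end{equation}
Call a function a \emph{unit} if it is almost discrete and $\asymp1$. The units form a multiplicative group.

\emph{Claim 2.} If $\beta\in\zz^k$ vanishes on $\tau$, then $q^\beta$ is a unit.

Clearly $q^\beta\asymp1$. We may assume that $\beta$ belongs to the basis chosen for the span $\Lambda\in\mathcal L$ of $\tau$. The forms $\gamma\in\Gamma$ in \eqref{relation} are pairwise distinct on $\tau$, and their differences do not change sign on $\tau$. So one of them, say $\gamma_0$, is the largest on the whole of $\tau$. Dividing \eqref{relation} by $q^{\gamma_0}$ and using \eqref{decay}, we obtain $F_{\gamma_0}(q^\beta)=O(1/\theta)$. Now \eqref{criterion} gives Claim 2.

Let $\phi$ be convex as above, and let $\alpha_0\in D(\phi)$ agree with $\phi$ on $\tau$. Each term of the sum $[\phi]/q^{\alpha_0}=\sum q^{\alpha-\alpha_0}$ is either a unit, by Claim 2, or $O(1/\theta)$, by \eqref{decay}. One term equals $1$, so the sum is a unit. Consequently, $T_i$ is a unit times $q^{\alpha_i}$, where $\alpha_i\in\zz^k$ and $\alpha_i=t_i$ on $\tau$.

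The $j$th coordinate does not change sign on $\tau$. If it is nonnegative, then it equals $\sum a_it_i$ on $\tau$ with $a\in\nn^n$, and $q_j/T^a$ is a unit by Claim 2. Otherwise \eqref{decay} gives $1\le q_j\lesssim1/\theta\lesssim1$. Then $\theta$ is bounded and $q_j\asymp1$, so (ii) holds with $a=0$.\hfill$\square$

\section{Proof of Theorem \ref{upper}}\label{secproofupper}

Let $\cR$ be the ring of functions $P/P'$, where $P,P'$ are polynomials and $P'>0$ on $\rr^N$. It suffices to find a separating function in $\cR[\sqrt{Q_1},\ldots,\sqrt{Q_{n-1}}]$, since multiplication by a positive polynomial brings it to the form \eqref{form}. Put $E=A\cup B$, and let $\varepsilon=1$ on $A$ and $\varepsilon=-1$ on $B$. The following lemma glues partial solutions.

\begin{lemma}\label{glue}
Let $\cA\supset\cR$ be a ring of real functions on $\rr^N$, and let $\theta_1,\ldots,\theta_l\in\cR$ be positive. Assume that:

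{\rm(a)} there are bounded $f_1,\ldots,f_l\in\cA$ and positive constants $c,K,R_0$ such that $\varepsilon f_j\ge c\,\theta_j^{-K}$ on $E\cap\{\theta_j\ge R_0\}$ for every $j$;

{\rm(b)} for every $R>0$ there is a bounded $f_0\in\cA$ such that $\varepsilon f_0\ge1$ on the set $E\cap\{\max_j\theta_j\le R\}$.

Then some element of $\cA$ separates $A$ from $B$.
\end{lemma}

{\bf Proof.} Take $f_0$ for $R=4R_0$, and let $C$ be a bound for $|f_0|,\ldots,|f_l|$. For an integer $p>K$ put
$$
f=f_0+\sum_{j=1}^l\Big(\frac{\theta_j}{2R_0}\Big)^pf_j.
$$
After multiplication by $\varepsilon$, the $j$th term of the sum is at least $-2^{-p}C$ everywhere on $E$, because it is positive where $\theta_j\ge R_0$. At a point of $E$ where all $\theta_j\le4R_0$ we thus have $\varepsilon f\ge1-lC2^{-p}$. At a point where some $\theta_j>4R_0$ we have
$$
\varepsilon f\ge c\,(2R_0)^{-K}2^{p-K}-C-lC2^{-p}.
$$
Both bounds are positive for large $p$.\hfill$\square$

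\medskip
{\bf Proof of Theorem \ref{upper}.} If one of the sets is empty, a constant function works, so we assume that both are nonempty. We first treat the main case, in which $E$ lies in an algebraic set $V$ of dimension at most $n$.

By the finiteness theorem (see \cite[Section 2.7]{BCR}), there are polynomials $g_1,\ldots,g_k$ and a partition of $\{1,\ldots,k\}$ into nonempty blocks $I$ such that
$$
A=\bigcup_I\,\{x\in\rr^N:g_j(x)\ge0\hbox{ for all }j\in I\}.
$$
Repeating a polynomial within its block, we may assume that $k\ge n$. For each block, $\min_{j\in I}g_j$ is negative on $B$. By \eqref{L} it is at most $-cr^{-p}$ on $B$, where $c$ and $p$ can be taken the same for all blocks. The polynomials $u_j=r\,(2c^{-1}r^pg_j+1)$ then satisfy:
\begin{equation}\label{blocks}
\begin{split}
&\hbox{if $x\in A$, then for some block $I$ we have $u_j(x)\ge r(x)$ for all $j\in I$;}\\
&\hbox{if $x\in B$, then every block contains a $j$ with $u_j(x)\le-r(x)$.}
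\end{split}
\end{equation}

Apply Proposition \ref{reduction} to $V$ and $q_j=1+u_j^2$, and let
$$
\cA=\cR\big[\sqrt{T_1/T_n},\ldots,\sqrt{T_{n-1}/T_n}\,\big].
$$
Write $T_i/T_n=U_i(q)/U_i'(q)$ as in the definition of $\cP$. Then $Q_i=U_i(q)U_i'(q)$ is $1$ plus a sum of squares of polynomials, and $\cA=\cR[\sqrt{Q_1},\ldots,\sqrt{Q_{n-1}}]$.

Call $b\in\zz^n$ \emph{even} if $b_1+\cdots+b_n$ is even, and \emph{odd} otherwise. For even $b$,
$$
T^{b/2}=T_n^{(b_1+\cdots+b_n)/2}\prod_{i<n}\big(\sqrt{T_i/T_n}\,\big)^{b_i}\in\cA.
$$
Put $\kappa(y)=y/(1+y^2)$. For a polynomial $u$ and an even $b$, the square of $uT^{-b/2}$ lies in $\cR$. Hence
\begin{equation}\label{bounded}
\kappa(uT^{-b/2})\hbox{ is a bounded element of }\cA\hbox{ for even }b.
\end{equation}
We denote by $e_1,\ldots,e_n$ the standard basis of $\zz^n$. We will verify the hypotheses of Lemma \ref{glue} for the functions $\theta_\tau$, $\tau\in\cT$.

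\emph{Claim 3.} Condition (b) of Lemma \ref{glue} holds.

Fix $R$ and let $E_R=E\cap\{\max_\tau\theta_\tau\le R\}$. Here the constants may depend on $R$. Let $H$ be the bounded mapping whose components are the functions $\kappa(u_jT^{-b/2})$, where $1\le j\le k$ and $b$ runs over the even vectors among all $a_\tau(j)$ and $a_\tau(j)+e_i$. These components lie in $\cA$ by \eqref{bounded}.

Take $x\in A\cap E_R$ and $y\in B$. By \eqref{blocks} there is $j$ with $u_j(x)\ge1$ and $u_j(y)<0$. Let $x\in V_\tau$. By Proposition \ref{reduction}(i) there is $i$ with $T_i(x)\asymp1$, uniformly in $x$. Let $b$ be the even one of the vectors $a_\tau(j)$ and $a_\tau(j)+e_i$. Then
$$
u_j(x)^2\asymp q_j(x)\asymp T^b(x).
$$
So the component $\kappa(u_jT^{-b/2})$ is at least a fixed positive constant at $x$, and it is negative at $y$. Thus $H(A\cap E_R)$ and $H(B)$ have disjoint compact closures. By the Weierstrass theorem there is a polynomial $P$ with $P\ge1$ on the first closure and $P\le-1$ on the second. The function $f_0=P\circ H$ proves Claim 3.

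\emph{Claim 4.} Condition (a) of Lemma \ref{glue} holds with $K=1/2$.

Fix $\tau$, and write $\theta=\theta_\tau$, $a(j)=a_\tau(j)$ and $J=\{j:a(j)\ne0\}$. On $V_\tau$ we have $q_j\gtrsim\theta$ for $j\in J$, while $u_j$ is bounded for $j\notin J$. Put $W=V\cap\{\theta\ge R_0\}$. Since $\theta$ is continuous on $\rr^N$, the infimum of $r$ on $W$ tends to infinity with $R_0$. So for large $R_0$ we have $W\subset V_\tau$, and on $W$,
$$
q_j\ge2\quad\hbox{for }j\in J,\qquad|u_j|<r\quad\hbox{for }j\notin J.
$$
For $x\in W$ let $\sigma(x)=(\sgn u_j(x))_{j\in J}\in\{\pm1\}^J$. Define $G:\{\pm1\}^J\to\{\pm1\}$ by putting $G(\sigma)=1$ if and only if there is a block $I\subset J$ with $\sigma_j=1$ for all $j\in I$. By \eqref{blocks},
\begin{equation}\label{sign}
\varepsilon(x)=G(\sigma(x))\quad\hbox{for}\quad x\in E\cap W.
\end{equation}

For $j\in J$ put $v_j=u_jT^{-a(j)/2}$. By Proposition \ref{reduction}(ii), the function
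$$
v_j^2=(1-q_j^{-1})\,q_j/T^{a(j)}
$$
is almost discrete and $\asymp1$ on $W$. For $S\subset J$ write $v_S=\prod_{j\in S}v_j$ and $\sigma_S=\prod_{j\in S}\sigma_j$, and call $S$ even if $\sum_{j\in S}a(j)$ is even.

Let $S$ be even. Then $\kappa(v_S)$ is a bounded element of $\cA$ by \eqref{bounded}. On $W$ it has the sign $\sigma_S$, and its absolute value is almost discrete and $\asymp1$. So $\dist(|\kappa(v_S)|,Y)\lesssim\theta^{-\eta}$ on $W$ for some finite set $Y\subset(0,\infty)$ and some $\eta>0$. By Hermite interpolation there is an odd polynomial $P$ such that $P-1$ vanishes to order at least $1/\eta$ at each point of $Y$. Then
\begin{equation}\label{exact}
P(\kappa(v_S))=\sigma_S+O(1/\theta)\quad\hbox{on }W.
\end{equation}

Expand $G$ as a linear combination of the functions $\sigma_S$, and write $G=G_0+G_1$, where $G_0$ collects the terms with even $S$. Let $\iota_j=1$ if $a(j)$ is even and $\iota_j=-1$ otherwise. Then
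$$
G_0(\sigma)=\tfrac12\big(G(\sigma)+G(\iota\sigma)\big),\qquad G_1(\sigma)=\tfrac12\big(G(\sigma)-G(\iota\sigma)\big).
$$
So at every $\sigma$ one of $G_0,G_1$ equals $G$ and the other vanishes. By \eqref{exact} there is a bounded $F_0\in\cA$ with $F_0=G_0(\sigma)+O(1/\theta)$ on $W$. If all $a(j)$ are even, then $G=G_0$, and by \eqref{sign} we can take $f_\tau=F_0$ after increasing $R_0$.

Otherwise fix $j\in J$ with $a(j)$ odd. The expansion of $\sigma_jG_1$ involves only even sets. So there is a bounded $F_1\in\cA$ with $F_1=\sigma_jG_1(\sigma)+O(1/\theta)$ on $W$. Put
$$
w=\sum_{i=1}^n\kappa\big(v_jT_i^{-1/2}\big).
$$
The vectors $a(j)+e_i$ are even, so $w$ is a bounded element of $\cA$ by \eqref{bounded}. On $W$ all terms of this sum have the sign $\sigma_j$, and Proposition \ref{reduction}(i) gives
$$
|w|\asymp\sum_{i=1}^nT_i^{-1/2}\asymp\theta^{-1/2}.
$$
Hence the bounded function $f_\tau=F_0+wF_1\in\cA$ satisfies
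$$
f_\tau=G_0(\sigma)+|w|\,G_1(\sigma)+O(1/\theta)\quad\hbox{on }W.
$$
By \eqref{sign}, $\varepsilon f_\tau\ge\min\{1,|w|\}-O(1/\theta)$ on $E\cap W$. After increasing $R_0$ we obtain $\varepsilon f_\tau\gtrsim\theta^{-1/2}$ there. As $\cT$ is finite, this proves Claim 4.

Claims 3 and 4 and Lemma \ref{glue} prove the theorem in the main case.

Next assume only that $\dim A\le n$. The Zariski closure $V=h^{-1}(0)$ of $A$, where $h$ is a polynomial, has dimension at most $n$. By the main case, a function $f$ of the form \eqref{form} separates $A$ from $B\cap V$. The closed set $B'=B\cap\{f\ge0\}$ does not meet $V$, so \eqref{L} gives $h^2/(1+f)\ge cr^{-p}$ on $B'$. Then $f-c^{-1}r^ph^2$ is of the form \eqref{form} and separates $A$ from $B$.

In the general case we may assume, by symmetry, that $A'=A\cap\{r\ge R_0\}$ has dimension at most $n$ for some $R_0$. By the previous paragraph, a function $f$ of the form \eqref{form} separates $A'$ from $B$. Apply Lemma \ref{glue} with $\cA=\cR[\sqrt{Q_1},\ldots,\sqrt{Q_{n-1}}]$, $l=1$ and $\theta_1=r$. For large $p$ the function $f_1=f/r^p$ is bounded, and it satisfies (a) by \eqref{L}. For (b), the compact sets $A\cap\{r\le R\}$ and $B\cap\{r\le R\}$ are separated by a polynomial. Divide it by a power of $r$ to make it bounded, and multiply by a large constant. This ends the proof.\hfill$\square$

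\section{Proof of Theorem \ref{lower}}\label{secprooflower}

For $n=1$ it suffices to take for $A$ a point and $B=\emptyset$. So let $d=n-1\ge1$. We first find in $X$ a copy of the region that appears in \eqref{example}.

\begin{lemma}\label{chart}
There are a compact interval $I$ of positive length, $\delta>0$, $a\in\nn$ and an injective semialgebraic mapping
$$
\Psi:I\times D\to X,\qquad D=\{t\in\rr^d:0<|t_i|\le\delta\hbox{ for }i=1,\ldots,d\},
$$
such that $(t_1\cdots t_d)^a\,\Psi(z,t)$ extends analytically to a neighbourhood of $I\times[-\delta,\delta]^d$, and $|\Psi(z,t)|\to\infty$ uniformly as $t_1\cdots t_d\to0$.
\end{lemma}

For $X=\rr^n$ one can take $\Psi(z,t)=(z,1/t_1,\ldots,1/t_d)$ and $\delta=1$.

\medskip
{\bf Proof.} By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, for large $R$ the set $\{x\in X:|x|>R\}$ is semialgebraically homeomorphic to a product $X_0\times(R,\infty)$, with the norm corresponding to the second projection. Here $\dim X_0=d$, so $X_0$ contains a semialgebraic copy of an open $d$-dimensional cube. This gives a continuous injective semialgebraic mapping
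$$
\Gamma:(0,1/R)\times(-1,1)^d\to X\quad\hbox{with}\quad|\Gamma(s,y)|=1/s.
$$

We now use the Puiseux theorem with parameters (cf.\ \cite{Pa}), whose proof in this situation is short. Each component $\Gamma_j$ is a root of a polynomial with coefficients in $\rr[s,y]$ and with nonzero discriminant. Write the product of all their leading coefficients and discriminants as $s^bU(s,y)$ with $U(0,\cdot)\ne0$, and choose $y_0\in(-1,1)^d$ with $U(0,y_0)\ne0$. Remove the hyperplane $s=0$ from a small complex polydisc centred at $(0,y_0)$. Over the remaining set, whose fundamental group is $\zz$, the roots of each polynomial form a finite unramified covering. So after a substitution $s\mapsto s^e$ all roots become holomorphic functions with at most a pole along $s=0$. By continuity, for real $y$ and $s>0$ each $\Gamma_j$ coincides with one of these roots. Thus, for small $y$ and small $s>0$,
$$
\Gamma(s^e,y_0+y)=s^{-a'}H(s,y),
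$$
where $a'\in\nn$ and $H$ is analytic near the origin. For $I=[1,2]$ and small $\delta$ put
$$
\Psi(z,t)=\Gamma\big((z\,t_1^2\cdots t_d^2)^e,\,y_0+t\big).
$$
This mapping is injective, we have $|\Psi|=(z\,t_1^2\cdots t_d^2)^{-e}$, and $a=2a'$ has the required property.\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{lower}.} We identify $\{0,1\}^d$ with $(\zz/2)^d$. Choose pairwise disjoint compact intervals $I_\gamma\subset I$ of positive length, for $\gamma\in\{0,1\}^d$, and put
$$
A=\bigcup_\gamma\Psi\big(I_\gamma\times\{t\in D:t^\gamma>0\}\big),\qquad B=\bigcup_\gamma\Psi\big(I_\gamma\times\{t\in D:t^\gamma<0\}\big).
$$
Since $\Psi$ is continuous, proper and injective, these semialgebraic sets are closed and disjoint. Let $f=\sum_{i=1}^mP_i\sqrt{Q_i}$ separate $A$ from $B$, where $Q_i\ge0$ on $A\cup B$.

Fix positive numbers $w_1,\ldots,w_d$ linearly independent over $\mathbb Q$, and call $\langle w,\alpha\rangle$ the \emph{weight} of $\alpha\in\zz^d$. Different exponents have different weights. For a field $\mathbb F$ let $\mathbb F((t))_w$ be the field of formal series $\sum_{\alpha\in\zz^d}c_\alpha t^\alpha$, $c_\alpha\in\mathbb F$, which have only finitely many nonzero terms of weight below any given bound. For a nonzero series $b$ let $\nu(b)\in\zz^d$ be its \emph{leading exponent}, that is, the exponent of least weight occurring in $b$. We use $\mathbb F=\rr$ and $\mathbb F=\cM$, the field of fractions of the ring of real analytic functions on $I$.

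For $z\in I$ and $\sigma\in\{\pm1\}^d$ consider the curve
$$
x_{z,\sigma}(s)=\Psi(z,\sigma s^w),\qquad\sigma s^w=(\sigma_1s^{w_1},\ldots,\sigma_ds^{w_d}),\qquad s\to0^+.
$$
If $z\in I_\gamma$, this curve lies in $A\cup B$, and $f$ has the sign $\sigma^\gamma$ on it. By Lemma \ref{chart}, for every polynomial $P$ the function $P\circ\Psi$ has a Laurent expansion $\widehat P\in\cM((t))_w$ with analytic coefficients. For small $s$ we have $P(x_{z,\sigma}(s))=\widehat P(z,\sigma s^w)$.

If $\widehat Q_i=0$, the $i$th term of $f$ vanishes on all these curves for small $s$, and we discard it. Otherwise write $\widehat Q_i=c_i(z)\,t^{\nu(\widehat Q_i)}(1+\cdots)$, where the dots stand for terms of positive weight. At every $z\in\bigcup I_\gamma$ with $c_i(z)\ne0$, the inequality $Q_i\ge0$ gives $c_i(z)\,\sigma^{\nu(\widehat Q_i)}>0$ for all $\sigma$. Hence $c_i(z)>0$, and $\nu(\widehat Q_i)=2\alpha_i$ for some $\alpha_i\in\zz^d$. Using the binomial series, define
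$$
b_i=\widehat P_i\,t^{\alpha_i}\big(\widehat Q_i/(c_it^{2\alpha_i})\big)^{1/2}\in\cM((t))_w.
$$
For such $z$ the value of $t^{\alpha_i}$ at $\sigma s^w$ has the sign $\sigma^{\alpha_i}$, whereas $\sqrt{Q_i}$ is nonnegative. So along $x_{z,\sigma}$ we have the asymptotic expansion
\begin{equation}\label{expansion}
P_i\sqrt{Q_i}\ \sim\ \sigma^{\alpha_i}\sqrt{c_i(z)}\;b_i(z,\sigma s^w)\quad\hbox{as}\quad s\to0^+.
\end{equation}

For $\chi\in(\zz/2)^d$ let $M_\chi=\{i:\alpha_i\equiv\chi\bmod2\}$. Let $L_\chi$ be the $\cM$-linear span of the $b_i$ with $i\in M_\chi$, and let $N_\chi=\nu(L_\chi\setminus\{0\})$. Series with distinct leading exponents are linearly independent, so $\#N_\chi\le\#M_\chi$. Therefore
\begin{equation}\label{count}
\sum_\chi\#N_\chi\le m.
\end{equation}
Choose in $L_\chi$ one series with each leading exponent from $N_\chi$. Successive elimination of leading terms shows that these series form a basis of $L_\chi$.

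Call $z\in I$ \emph{generic} if it is neither a zero nor a pole of any nonzero function among the following: the $c_i$, the coefficients of the $b_i$ and of the chosen basis series, and the coordinates of the $b_i$ in these bases. All but countably many $z$ are generic. For generic $z$, a real linear combination of the series $b_i(z,\cdot)$, $i\in M_\chi$, is a real linear combination of the basis series of $L_\chi$ evaluated at $z$. These keep their leading exponents. So the combination is either zero or has its leading exponent in $N_\chi$.

\emph{Claim 5.} For every $\gamma\in(\zz/2)^d$ there are $\chi$ and $\beta\in N_\chi$ with $\chi+\beta\equiv\gamma\bmod2$.

Fix a generic $z\in I_\gamma$ and put
$$
\Phi_\chi=\sum_{i\in M_\chi}\sqrt{c_i(z)}\;b_i(z,\cdot)\in\rr((t))_w.
$$
By \eqref{expansion}, for every $\sigma$,
$$
f(x_{z,\sigma}(s))\ \sim\ \sum_\chi\sigma^\chi\,\Phi_\chi(\sigma s^w)\quad\hbox{as}\quad s\to0^+.
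$$
By \eqref{L}, $|f|\ge cr^{-p}$ on $A\cup B$, and $r(x_{z,\sigma}(s))$ grows at most like a power of $1/s$. So $|f(x_{z,\sigma}(s))|$ is bounded below by a constant times a power of $s$, and not all $\Phi_\chi$ are zero. Let $\beta$ be the exponent of least weight occurring in any of them, and let $y_\chi$ be the coefficient of $t^\beta$ in $\Phi_\chi$. Then
$$
\sum_\chi y_\chi\,\sigma^{\chi+\beta+\gamma}=\lim_{s\to0^+}s^{-\langle w,\beta\rangle}\,\sigma^\gamma f(x_{z,\sigma}(s))\ge0\quad\hbox{for all }\sigma\in\{\pm1\}^d.
$$
The left hand side is not identically zero, because the characters of $\{\pm1\}^d$ are linearly independent and some $y_\chi\ne0$. So its mean value over $\sigma$ is positive. This mean value is $y_\chi$ for $\chi\equiv\beta+\gamma\bmod2$. For this $\chi$ we therefore have $\nu(\Phi_\chi)=\beta$, and hence $\beta\in N_\chi$. This proves Claim 5.

By Claim 5 there are at least $2^d$ pairs $(\chi,\beta)$ with $\beta\in N_\chi$. Together with \eqref{count} this gives $m\ge2^d=2^{n-1}$.\hfill$\square$

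\end{document}
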